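# Gravitational News for All Retarded Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the characteristic computation of the Bondi news is stable for all time. We treat the nonlinear Bondi–Sachs hypersurface and evolution equations, without symmetry, between a worldtube of radius $R$ and future null infinity. Consider a reference solution that stays close to a Schwarzschild metric of mass $m\le R/4$. Every small decaying perturbation of its data generates a global solution with future complete null infinity, whether or not the worldtube constraints hold. The error in the news on $0\le u\le T$ is bounded linearly by the error in the data, with a constant independent of $T$ and of the peak power. A spherical harmonic truncation of the equations converges at high order, uniformly in time.

## I. Introduction

Since the work of Bondi and Sachs in 1962 [1], gravitational radiation has been measured by the news function at future null infinity $\mathcal I^+$. Tamburino and Winicour [2] posed the field equations with data on a worldtube and an outgoing null cone. Bishop, Gómez, Lehner, Maharaj and Winicour [3] made this into a three-dimensional code, which their tests showed to be stable and second-order convergent, and ran it with news as large as 400. Its successors extract waveforms from long binary black hole simulations [4,5]. To our knowledge, no theorem covers such long nonlinear evolutions. This paper proves one that holds for infinite time and allows arbitrarily large peak news.

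The existing theory of the worldtube problem is linear or local. Kreiss and Winicour [6] proved well-posedness for scalar waves. The usual first-order reductions of the gravitational equations are only weakly hyperbolic [7]. Frittelli [8] and Gundlach [9] nevertheless found energy estimates for their linearizations about Minkowski and Schwarzschild. The closest result is that of Santos [10], who treats arbitrary backgrounds and solves the nonlinear equations near the sphere where the initial cone meets the worldtube. His solution does not reach $\mathcal I^+$.

Global theorems are known for the Cauchy problem, including the stability of Minkowski space in an outgoing null gauge [11] and the stability of Kerr [12]. They concern solutions of all ten Einstein equations. A characteristic code solves six, with worldtube data whose errors violate the others. Our theorem concerns these six equations and includes vacuum solutions as a special case.

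The proof reduces the system to one equation for the radial average of the shear. In linearized flat space this average is essentially the scalar potential of Gómez, Papadopoulos and Winicour [13]. We estimate it with a multiplier tangent to the outgoing rays, of the $r^p$ type introduced by Dafermos and Rodnianski [14]. With a suitable weight, this one multiplier controls the whole exterior, including a feedback term from the worldtube. The equation is never differentiated in time, which is why the peak power is unrestricted.

The result has limits. The shear of the outgoing cones must be small, and the worldtube must have constant radius $R\ge4m$. The large ingoing pulses that were scattered off the past horizon in [3] are therefore not covered. Our convergence result concerns the angular discretization only.

Section II derives the reduced equation, and Sec. III specifies the data. Section IV discusses the news and states the theorem. The energy estimate is proved in Sec. V and the theorem in Sec. VI. Section VII gives examples. The longer calculations are in two appendices, Appendix A for the nonlinear terms and Appendix B for the news.

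## II. The null cone equations

### A. Previous results

We choose units in which the worldtube $\Gamma$ is $r=1$. A subscript $\Gamma$ denotes the value there. The Bondi–Sachs metric is

$$ds^2=-e^{2\beta}F\,du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\tag{1}$$

where $F=V/r$ and $\det h=\det q$, with $q$ the unit sphere metric. Let $\Pi$ take the $q$-trace-free part of a symmetric tensor. Then $h=Kq+J$, where $J=\Pi h$ and $K=(1+\frac12|J|_q^2)^{1/2}$.

We write $\nabla$ for the connection of $q$, and $D$ and $\mathcal R$ for the connection and scalar curvature of $h$. In the field equations, contractions, $\operatorname{div}$ and the trace-free symmetric part $\mathrm{TF}$ refer to $h$. A prime denotes $\partial_r$, and $\Lambda=r\partial_r$. Define

$$\begin{gathered}\sigma=\tfrac12r^2h',\qquad Q=r^2e^{-2\beta}hU',\qquad \zeta=D\beta+\tfrac12Q,\qquad \eta=D\beta-\tfrac12Q,\\ \theta=\operatorname{div}U=\nabla\cdot U,\qquad v=F-r\theta,\qquad S(\xi)=\mathrm{TF}(D\xi+\xi\otimes\xi).\end{gathered}\tag{2}$$

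In these variables the standard hypersurface equations [3,15] read

$$\begin{aligned}\beta'&=\frac{|\sigma|^2}{4r^3},& (r^2\zeta)'&=\frac{D|\sigma|^2}{2r}-\operatorname{div}\sigma,\\ r^2U'&=e^{2\beta}h^{-1}(\zeta-\eta),\qquad& (rv)'&=e^{2\beta}\left(\tfrac12\mathcal R-\operatorname{div}\zeta-|\zeta|^2\right),\end{aligned}\tag{3}$$

and the evolution equation reads

$$\mathrm{TF}\left[r\partial_uh+2\partial_u\sigma+2\mathcal L_U\sigma-\theta\sigma-(F\sigma)'+\tfrac12\mathcal L_{(r^2U)'}h\right]=e^{2\beta}[S(\zeta)+S(\eta)].\tag{4}$$

Here $\mathcal L$ is the Lie derivative on the sphere. Equations (3) and (4) are the *main equations*. Their data are $J$ on $u=0$ and $d=(J,\beta,Q,U,F)_\Gamma$, with the two values of $J$ agreeing at the corner. By the Bianchi identities, a $C^3$ solution of the main equations is a vacuum metric if the three conservation conditions $R^r{}_u=R^r{}_A=0$ hold on $\Gamma$ [1–3].

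### B. New results

Introduce the rescaled ingoing shear

$$\nu=\tfrac12r\left(\partial_uh+\mathcal L_Uh-\theta h-\tfrac12Fh'\right).\tag{5}$$

Differentiating $\nu/r$ and using (2) gives the identity

$$r\nu'-\nu=\partial_u\sigma+\mathcal L_U\sigma-\tfrac12(F\sigma)'+\frac{v\sigma}{r}+e^{2\beta}[S(\zeta)-S(\eta)].\tag{6}$$

Now consider the two null structure equations (compare [16])

$$r\nu'-\frac{v\sigma}{2r}-\frac{\sigma\cdot\nu}{r}h=e^{2\beta}S(\zeta),\tag{7}$$

$$\partial_u\sigma+\mathcal L_U\sigma-\tfrac12(F\sigma)'+\frac{v\sigma}{2r}+\nu-\frac{\sigma\cdot\nu}{r}h=e^{2\beta}S(\eta).\tag{8}$$

Their difference is (6), and their sum is (4). Each is therefore equivalent to the evolution equation.

We use five radial operators:

$$\begin{gathered}\mathsf I\phi=\int_1^r\phi\,\frac{dr}{r},\qquad \mathsf I_1\phi=\int_1^r\phi\,\frac{dr}{r^2},\qquad \mathsf M\phi=\frac1r\int_1^r\phi\,dr,\qquad \mathsf T\phi=r\int_r^\infty\phi\,\frac{dr}{r^2},\\ \mathsf K\phi=r\phi-\int_1^r\phi\,dr=\phi_\Gamma+\mathsf I(r^2\phi').\end{gathered}\tag{9}$$

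The last expression shows that $\mathsf K$ is injective. Our unknown is the $q$-trace-free tensor $\Psi$ defined by

$$s=\Pi\sigma,\qquad \Psi=\mathsf Ms,\qquad y=r\Lambda\Psi=\mathsf Ks.\tag{10}$$

It vanishes on $\Gamma$. Conversely, $\Psi$ and the worldtube data determine $s=(\Lambda+1)\Psi$ and $J=J_\Gamma+2\mathsf I_1s$. Equations (3) then give the rest of the metric. We compute $\nu$ by integrating (7) from the value that (5) assigns on $\Gamma$. The *reduced equation* is the result of applying $2\mathsf K\Pi$ to (8).

The reduced equation is equivalent to the main equations. One direction is clear. For the other, let $\chi$ be the right side of (5) minus the computed $\nu$. Subtracting the $\Pi$ parts of (7) and (8) and comparing with (6) gives $(\Lambda-1)\Pi\chi=0$. Since $\chi_\Gamma=0$, we have $\Pi\chi=0$. Equation (7) preserves the condition $h^{AB}\nu_{AB}=0$, so $\chi$ is also $h$-trace-free and must vanish. Thus (5) and (7) both hold, and (4) follows.

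Appendix A shows that the reduced equation has the form

$$(\mathcal P+\mathcal W+\mathcal Q)\Psi=\mathcal G+\mathcal H,\tag{11}$$

$$\begin{aligned}\mathcal P\Psi&=2\partial_uy-f\Lambda^2\Psi+\Big(1-\frac{4m}{r}\Big)\Lambda\Psi+\Big(\mathsf A-\frac{6m}{r}\Big)\Psi-2f_\Gamma y_\Gamma,\\ \mathcal W\Psi&=2\nabla_Ly-\theta_\infty\Lambda y+2By,\\ \mathcal Q\Psi&=c_0\Lambda^2\Psi+c_1^A\nabla_A\Lambda\Psi+c_2^{AB}\nabla_A\nabla_B\Psi.\end{aligned}\tag{12}$$

Here $f=1-2m/r$ and $\mathsf A=-\sum_i\Omega_i^2$, where $\Omega_i$ are the Lie derivatives along the three rotations. On trace-free symmetric tensors $\mathsf A=4-\nabla^2$, with eigenvalues $l(l+1)\ge6$.

Thus $\mathcal P$ is the Regge–Wheeler operator plus a feedback term from $\Gamma$. The operator $\mathcal W$ describes the non-inertial motion of the coordinates at $\mathcal I^+$. Its coefficients are independent of $r$: $L$ is the limit of $U$, $\theta_\infty=\nabla\cdot L$, and $B$ is linear in $\nabla L$. The coefficients $c=(c_0,c_1,c_2)$ and the remainders $\mathcal G,\mathcal H$ are estimated in the next section.

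## III. Conditions on the data

Fix an integer $k\ge20$ and a smooth function $m(u)$ with $0\le m\le\frac14$. Constants implied by $\lesssim$ depend only on $k$, and $\varepsilon>0$ will be small depending only on $k$.

### A. Norms

The letter $w$ stands for either of the weights

$$w_0=\Big(1-\frac1{2r}\Big)r^{1/4},\qquad w_1=w_0\tau^{3/2},\qquad \tau=r+100+\frac u4.\tag{13}$$

Put $g=w/r^2$ and $\gamma=-\Lambda g/g$. For $w_1$ we have $\gamma=\frac74-\frac1{2r-1}-\frac{3r}{2\tau}$, and for $w_0$ the last term is absent. Hence $\gamma\ge\frac23$ for $r\le5$ and $\gamma\ge\frac5{36}$ for $r\ge5$, so that

$$\frac5{36}\le\gamma\le\frac74,\qquad \frac1r\Big(1+\frac1\gamma\Big)\le\frac52.\tag{14}$$

Since $f\ge\frac12$ and $f'/f\le1/[r(2r-1)]$, we also have

$$\tfrac12(w'f-wf')-\partial_uw\ge\frac{w}{16r}.\tag{15}$$

Let $Z^\alpha$ denote a product of $|\alpha|$ operators chosen from $\Lambda$ and the $\Omega_i$. On each cone define, using $q$ for contractions,

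$$\begin{gathered}\langle\phi,\psi\rangle=\int_1^\infty\!\!\oint\phi\cdot\psi\;g\,\frac{dr}{r},\qquad \|\phi\|_n^2=\sum_{|\alpha|\le n}\langle Z^\alpha\phi,Z^\alpha\phi\rangle,\\ \|\phi\|_{n,+}=\|\phi\|_n+\|\Lambda\phi\|_n,\qquad |\phi|_n=\max_{|\alpha|\le n}\,\sup|Z^\alpha\phi|.\end{gathered}\tag{16}$$

When the choice of weight matters, we show it in square brackets. If $\phi$ is independent of $r$, then $\|\phi\|_n$ is comparable to $w_\Gamma^{1/2}\|\phi\|_{H^n}$, where $H^n$ is the Sobolev space on the sphere.

Integrating $\Lambda(g|\mathsf I\phi|^2)$ and $\Lambda(g|\mathsf T\phi|^2)$ against $dr/r$ gives the Hardy inequalities $(\inf\gamma)\|\mathsf I\phi\|_0\le2\|\phi\|_0$ and $(2-\sup\gamma)\|\mathsf T\phi\|_0\le2\|\phi\|_0$. Moreover $|\mathsf M\phi|$ and $|\mathsf I_1\phi|$ are at most $\mathsf I|\phi|$, and $\phi_\Gamma=\phi-\mathsf I\Lambda\phi$. Commuting with $Z^\alpha$, we obtain

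$$\|\mathsf I\phi\|_{n,+}+\|\mathsf I_1\phi\|_{n,+}+\|\mathsf M\phi\|_{n,+}+\|\mathsf T\phi\|_{n,+}\lesssim\|\phi\|_n,\qquad \|\phi_\Gamma\|_n\lesssim\|\phi\|_{n,+}.\tag{17}$$

For a field $\Phi$ vanishing on $\Gamma$, set

$$\begin{gathered}E_n(\Phi)=\|r^{1/2}\Lambda\Phi\|_n^2,\qquad \mathcal X_n(\Phi)^2=\sup_uE_n(\Phi)+\int\|\Phi\|_{n+1}^2\,du,\\ \mathcal X(\Phi)=\mathcal X_k(\Phi)[w_0]+\mathcal X_{k-4}(\Phi)[w_1].\end{gathered}\tag{18}$$

The bounds $w_1\gtrsim r^{7/4}$ and $w_1\ge rw_0$, with the Sobolev inequality in $(\log r,x^A)$, give on every cone

$$|\Phi|_{k-6}+|r^{3/8}\Lambda\Phi|_{k-6}+\|r\Lambda\Phi\|_{k-4}[w_0]\lesssim\mathcal X(\Phi).\tag{19}$$

### B. Reference solution and perturbed data

A *reference solution*, marked by a star, is a smooth solution of the main equations on $u\ge0$, $r\ge1$, such that $L_*=0$ and, for all $u$,

$$|r^{-1/16}y_*|_{k+2}+|d_*-d_m|_{k+2}+|\partial_uJ_{*\Gamma}|_{k+2}\le\varepsilon.\tag{20}$$

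Here $d_m=(0,0,0,0,1-2m)$ are the Schwarzschild values. The reference need not be stationary or settle down. Section VII gives examples.

Given other smooth data, put $\Phi=\Psi-\Psi_*$ and $p=\partial_u(J-J_*)_\Gamma$. The size $\lambda$ of the perturbation is defined by

$$\begin{aligned}\lambda^2={}&E_k(\Phi(0))[w_1]+\sup_u\,(1+u)^{3/2}\|d-d_*\|^2_{H^{k+1}}\\&+\int_0^\infty(1+u)^{3/2}\left(\|d-d_*\|^2_{H^{k+1}}+\|p\|^2_{H^k}\right)du.\end{aligned}\tag{21}$$

This allows initial data with $J=J_0+J_1/r+O(r^{-2}\log r)$. It does not bound $p$ pointwise in time. We do not impose the conservation conditions.

At fixed $u$, call $(\Psi,d,p)$ a *state* if $\Psi_\Gamma=0$ and $|\Phi|_{k-6}+|\Lambda\Phi|_{k-6}+|d-d_*|_{k-6}\lesssim\varepsilon$. We write $\delta$ for a difference in one of two cases:

- (H) the difference between a state and the reference, with $2\le n\le k$;
- (L) the difference between any two states, with $2\le n\le k-8$.

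A tilde marks the second member of the pair. Define

$$\Delta_n=\|\delta\Psi\|_{n+1}+\|\delta d\|_{n+1},\qquad \Theta_n=\|\delta p\|_n+\big(|p|_{k-6}+|\tilde p|_{k-6}\big)\big(E_n(\delta\Psi)^{1/2}+\|\delta d\|_n\big).$$

**Lemma 1.** *The reduced equation has the form (11), with $\mathcal W_*=0$ and $\mathcal H_*=0$. In both cases and for both weights,*

$$|c|_{k-8}+|c_*|_k+|\theta_\infty|_0\lesssim\varepsilon,\qquad \|\delta c\|_{n-1,+}+\|\delta L\|_n+\|\delta B\|_{n-1}\lesssim\Delta_n,\tag{22}$$

$$\|\delta\mathcal G\|_{n-1,+}\lesssim\varepsilon\|\delta\Psi\|_{n+1}+\|\delta d\|_{n+1},\qquad \|\delta\mathcal H\|_n\lesssim\Theta_n.\tag{23}$$

The proof is in Appendix A.

## IV. Null infinity

### A. The news

Suppose that $\mathcal X(\Phi)\le\varepsilon$. By Appendix A, the fields $r^2h'$, $r^2\beta'$, $r^2U'$, $r^2\nu'$, $r\zeta$ and $v$ are bounded on each cone. By (19), $\Lambda\sigma=O(r^{-3/8})$. Thus $h,\beta,U,\nu,\sigma$ have limits at $\mathcal I^+$, which we mark by $\infty$.

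Choose $\omega$ at $u=0$ so that $\omega^2h_\infty$ is a unit sphere metric. The conformal factor $\omega$ and the Bondi time $u_B$ then evolve along the generators of $\mathcal I^+$ by [3]

$$(\partial_u+\mathcal L_L)\log\omega=-\tfrac12\theta_\infty,\qquad (\partial_u+\mathcal L_L)u_B=\omega e^{2\beta_\infty}.\tag{24}$$

Equation (5) gives $(\partial_u+\mathcal L_L)h_\infty=\theta_\infty h_\infty$, so $\omega^2h_\infty$ remains a unit sphere metric. The news function is $\frac12z^Az^BN_{AB}$, where $z^A$ is an inertial dyad for this metric with $z\cdot\bar z=2$, and [3,17]

$$N=e^{-2\beta_\infty}\,\mathrm{TF}\left\{-\big(\partial_u+\mathcal L_L-\tfrac12\theta_\infty\big)\sigma_\infty+\omega D\big[\omega^{-2}D(\omega e^{2\beta_\infty})\big]\right\}.\tag{25}$$

(The $\theta_\infty$ term is printed with the opposite sign in [3]. By (24), the sign used here produces the derivative of the inertial shear $\omega\sigma_\infty$.)

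The limit of (8) is $(\partial_u+\mathcal L_L-\frac12\theta_\infty)\sigma_\infty+\nu_\infty=\mathrm{TF}\,DDe^{2\beta_\infty}$. Substitution in (25) removes the time derivative:

$$N=e^{-2\beta_\infty}\nu_\infty-\rho,\qquad \rho=\omega\,\mathrm{TF}\,DD\omega^{-1}.\tag{26}$$

Up to normalization, $\rho$ is the trace-free part of Geroch's tensor [18], and it depends only on $h_\infty$. We use (26) to define the news of approximate solutions as well. Appendix B proves that, for $2\le n\le k-8$ and both weights,

$$w_\Gamma^{1/2}\|\delta N\|_{H^{n-1}}\lesssim\Delta_n+\Theta_n.\tag{27}$$

### B. Global behavior

**Theorem.** *For each $k\ge20$ there is $\varepsilon>0$ with the following properties. Let $0\le m(u)\le\frac14$, let a reference solution satisfy (20), and let the data satisfy $\lambda\le\varepsilon^2$.*

*(a) Existence. The main equations have a solution on all of $u\ge0$, $r\ge1$, with $\mathcal X(\Phi)\lesssim\lambda$. It is the only solution with $\mathcal X(\Phi)\le\varepsilon$. It is a vacuum metric if the conservation conditions hold on $\Gamma$.*

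*(b) Decay. Every generator of $\mathcal I^+$ has infinite Bondi time to the future. Moreover*

$$|J-J_*|_0\lesssim\lambda(1+u)^{-3/4},\qquad \int_0^\infty(1+u)^{3/2}\|N-N_*\|^2_{H^{k-9}}\,du\lesssim\lambda^2.\tag{28}$$

*(c) Stability. For two such solutions, for $2\le n\le k-8$, and for every $T\le\infty$,*

$$\int_0^T\|\delta N\|^2_{H^{n-1}}\,du\lesssim\lambda_n(T)^2,\tag{29}$$

*where the news tensors are compared at equal $(u,x^A)$ and*

$$\lambda_n(T)^2=E_n(\delta\Psi(0))[w_0]+\sup_{u\le T}\|\delta d\|^2_{H^n}+\int_0^T\left(\|\delta d\|^2_{H^{n+1}}+\|\delta p\|^2_{H^n}\right)du.$$

*(d) Accuracy. Truncate $\Phi$ and its equation to spherical harmonics of degree at most $l$. For every $l\ge2$ the truncated problem has a global solution, and its news $N_l$ satisfies*

$$\Big(\int_0^\infty\|N_l-N\|^2_{H^1}\,du\Big)^{1/2}\lesssim\lambda\,l^{\,7-k}.\tag{30}$$

## V. The energy estimate

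**Lemma 2.** *Form $\mathcal W$ and $\mathcal Q$ from $\Psi_*+\bar\Phi$ and $d$, where $\bar\Phi_\Gamma=0$, $\mathcal X(\bar\Phi)\le\varepsilon$ and $\lambda\le\varepsilon^2$. The linear problem $(\mathcal P+\mathcal W+\mathcal Q)\Phi=G$, with $\Phi_\Gamma=0$ and $\Phi(0)$ given, has a solution satisfying*

$$\mathcal X(\Phi)^2\lesssim E_k(\Phi(0))[w_1]+\int\left(\|G\|^2_{k-1,+}[w_0]+\|G\|^2_{k-5,+}[w_1]\right)du\tag{31}$$

*whenever the right side is finite. For $2\le n\le k-8$ and $w=w_0$, every solution with $\mathcal X(\Phi)<\infty$ satisfies, on each interval $[0,T]$,*

$$\mathcal X_n(\Phi)^2\lesssim E_n(\Phi(0))+\int\|G\|^2_{n-1,+}\,du.\tag{32}$$

The proof occupies this section, in which $y=r\Lambda\Phi$. The pair $(n,w)$ is $(k,w_0)$, $(k-4,w_1)$, or one of those in (32). We write $\kappa$ for small positive constants depending only on $k$.

### A. The basic multiplier

We have $\mathcal P\Phi=r^2[2\partial_u\Phi'-(f\Phi')']+(\mathsf A-6m/r)\Phi-2f_\Gamma y_\Gamma$. Pair this with $\Lambda\Phi$ and integrate by parts, using $\Phi_\Gamma=0$. With $b^2=w_\Gamma f_\Gamma\oint|y_\Gamma|^2$, the result is

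$$\begin{aligned}\langle\mathcal P\Phi,\Lambda\Phi\rangle={}&\frac{dE_0}{du}+\int\!\!\oint\left[\tfrac12(w'f-wf')-\partial_uw\right]|\Phi'|^2dr\\&+\frac12\Big\langle\gamma\Big[\mathsf A-\frac{6m}{r}\Big(1+\frac1\gamma\Big)\Big]\Phi,\Phi\Big\rangle+\frac12b^2-2f_\Gamma\langle\gamma y_\Gamma,\Phi\rangle.\end{aligned}\tag{33}$$

Put $a=\|\gamma^{1/2}\Phi\|_0$. Since $\int\gamma g\,dr/r=w_\Gamma$, the feedback term has modulus at most $2f_\Gamma^{1/2}ab$. By (14), the second line of (33) is at least

$$\tfrac12\langle\gamma(\mathsf A-6)\Phi,\Phi\rangle+\tfrac12(6-15m)a^2+\tfrac12b^2-2\sqrt{1-2m}\;ab.$$

The quadratic form in $a,b$ is uniformly positive definite, because

$$(6-15m)-4(1-2m)=2-7m\ge\tfrac14.$$

Together with (15), this proves

$$\langle\mathcal P\Phi,\Lambda\Phi\rangle\ge\frac{dE_0}{du}+\kappa\,\mathcal D(\Phi),\qquad \mathcal D(\Phi)=\|\Phi\|_1^2+\|(\Lambda\Phi)_\Gamma\|_0^2.\tag{34}$$

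### B. Higher derivatives

Write $Z^\alpha=\Lambda^i\Omega^{\alpha'}$, $\Phi_\alpha=Z^\alpha\Phi$ and $\hat Z^\alpha=(\Lambda-1)^i\Omega^{\alpha'}$, so that $\hat Z^\alpha y=r\Lambda\Phi_\alpha$. Rotations commute with $\mathcal P$, so (34) applies to $\Phi_\alpha$ when $i=0$.

For $i\ge1$, let $\mathcal P_0$ be $\mathcal P$ without its feedback term. Since $f-\Lambda f=1-4m/r$,

$$\hat Z^\alpha\mathcal P\Phi=\mathcal P_0\Phi_\alpha+i\Big(1-\frac{4m}r\Big)\Lambda\Phi_\alpha+R_\alpha.$$

The middle term pairs nonnegatively with $\Lambda\Phi_\alpha$. The remainder $R_\alpha$ is a combination, with bounded coefficients, of $\Lambda^{i'}\Omega^{\alpha'}\Phi$ with $i'\le i$, of $\mathsf A\Lambda^{i'}\Omega^{\alpha'}\Phi$ with $i'<i$, and of $\Omega^{\alpha'}y_\Gamma$. Because $\Phi_\alpha$ need not vanish on $\Gamma$, the identity (33) for $\mathcal P_0\Phi_\alpha$ also acquires the boundary term $-\frac12w_\Gamma\oint\Phi_\alpha\cdot(\mathsf A-6m)\Phi_\alpha$.

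Both this term and $\|R_\alpha\|_0^2$ are bounded by a sum of terms $\mathcal D(\Phi_{\bar\alpha})$, where $|\bar\alpha|\le|\alpha|$ and $Z^{\bar\alpha}$ has fewer than $i$ factors $\Lambda$. We can therefore absorb them by choosing constants $1=\kappa_0\gg\kappa_1\gg\dots\gg\kappa_n>0$ and setting

$$[G,\Phi]=\sum_{|\alpha|\le n}\kappa_i\langle\hat Z^\alpha G,\Lambda\Phi_\alpha\rangle,\qquad \hat E=\sum_{|\alpha|\le n}\kappa_iE_0(\Phi_\alpha),\qquad \mathcal D_n=\sum_{|\alpha|\le n}\mathcal D(\Phi_\alpha).$$

Then $\hat E$ is comparable to $E_n$, $\mathcal D_n\gtrsim\|\Phi\|^2_{n+1}$, and

$$[\mathcal P\Phi,\Phi]\ge\frac{d\hat E}{du}+\kappa\,\mathcal D_n.\tag{35}$$

The nonlinear terms have only $n-1$ angular derivatives under control, but they have an extra radial derivative. This is enough. If $i=0$, then $\Phi_\alpha$ vanishes on $\Gamma$, and two integrations by parts give

$$\langle\Omega\phi,\Lambda\Phi_\alpha\rangle=\langle(\Lambda-\gamma)\phi,\Omega\Phi_\alpha\rangle.\tag{36}$$

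Using (36) when $Z^\alpha$ consists of $n$ rotations, and the Cauchy–Schwarz inequality otherwise, we find

$$|[G,\Phi]|\lesssim\|G\|_{n-1,+}\|\Phi\|_{n+1}.\tag{37}$$

### C. Variable coefficients

*The operator $\mathcal Q$.* In $\langle\mathcal Q\Phi_\alpha,\Lambda\Phi_\alpha\rangle$, the $c_0$ and $c_1$ terms contain derivatives of $|\Lambda\Phi_\alpha|^2$. After one angular integration by parts, the leading part of the $c_2$ term contains $\Lambda(\nabla_A\Phi_\alpha\cdot\nabla_B\Phi_\alpha)$. Integrating by parts bounds all three by $|c|_1\mathcal D_n$. The boundary terms are included in $\mathcal D_n$, because $\nabla\Phi_\alpha$ either vanishes on $\Gamma$ or contains a factor $\Lambda$.

The commutators have the form $Z^{\alpha_1}c\,Z^{\alpha_2}\Phi$, with $|\alpha_1|\le n$, $|\alpha_2|\le n+1$ and $|\alpha_1|+|\alpha_2|\le n+2$. If $|\alpha_1|\le k-8$, the first factor is $O(\varepsilon)$ by (22). Otherwise $|\alpha_2|\le9$, and we split $c=c_*+(c-c_*)$. The derivatives of $c_*$ are $O(\varepsilon)$. In the other part we bound $Z^{\alpha_2}\Phi$ pointwise. If $Z^{\alpha_1}$ consists of $n$ rotations, we first move one of them outside the product and use (36). Hence

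$$|[\mathcal Q\Phi,\Phi]|\lesssim\varepsilon\mathcal D_n+\|c-c_*\|_{n-1,+}\,|\Phi|_{10}\,\|\Phi\|_{n+1},\tag{38}$$

and the last term is absent for $n\le k-8$.

*The operator $\mathcal W$.* This operator carries an extra power of $r$, so $\mathcal D_n$ cannot absorb it. We use integrability in time instead. Put $\ell_j=\|L\|_{H^j}+\|B\|_{H^{j-1}}$. Case (H) of (22), with each weight, gives

$$\int\left[\ell_k^2+(1+u)^{3/2}\ell_{k-4}^2\right]du\lesssim\varepsilon^2.$$

Interpolation gives $\ell_{k-3}\lesssim\ell_{k-4}^{3/4}\ell_k^{1/4}$. By Hölder's inequality,

$$\int_0^\infty\ell_{k-3}\,du\lesssim\varepsilon\Big(\int_0^\infty(1+u)^{-9/8}du\Big)^{1/2}\lesssim\varepsilon.\tag{39}$$

When all derivatives fall on $y$ in the two transport terms of $\mathcal W$, integration by parts bounds their contribution by $\ell_{k-3}\hat E+\varepsilon\mathcal D_n$. The second term here comes from $\Gamma$.

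Every other contribution is a product of $j\le n$ angular derivatives of $L$, $\theta_\infty$ or $B$ with at most $\min(n,n+1-j)$ derivatives of $y$. If $j\le k-4$, it is bounded by $\ell_{k-3}\hat E$. To see this, apply the Sobolev inequality on the sphere to the coefficient when $j\le k-6$, and to $y$ otherwise. The case $j>k-4$ occurs only for $(n,w)=(k,w_0)$. Then $y$ carries at most four derivatives, and we apply the Sobolev inequality to $y$, using (36) if $j=k$. Thus

$$|[\mathcal W\Phi,\Phi]|\lesssim\ell_{k-3}\hat E+\varepsilon\mathcal D_n+\ell_k\,\|y\|_7[w_0]\;\|\Phi\|_{n+1},\tag{40}$$

and the last term occurs only for $n=k$.

### D. Completion of the estimate

Combining (35), (37), (38) and (40) with (19), we obtain for small $\varepsilon$

$$\frac{d\hat E}{du}+\kappa\,\mathcal D_n\lesssim\ell_{k-3}\hat E+\|G\|^2_{n-1,+}+\left(\|c-c_*\|^2_{n-1,+}+\ell_k^2\right)\mathcal X(\Phi)^2,$$

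with $\mathcal X$ taken over $[0,T]$. For $n\le k-8$ the last term is absent, and Gronwall's inequality with (39) gives (32). In the other two cases the coefficient of $\mathcal X(\Phi)^2$ has integral $O(\varepsilon^2)$ by (22). We apply Gronwall's inequality to each, add the results and absorb this term. This gives (31), uniformly in $T$.

It remains to construct the solution. Let $P_l$ project onto harmonics of degree at most $l$. It is orthogonal and commutes with $\Lambda$, $\Omega_i$ and $\mathcal P$. Hence $[P_lG,\Phi]=[G,\Phi]$ when $\Phi=P_l\Phi$, and the estimates hold for the projected problem uniformly in $l$.

The projected problem is a finite symmetric hyperbolic system for $y$ in the variables $(u,\log r)$. Its principal part is $2\partial_u-P_l(F/r)\Lambda$, with bounded coefficients. Since $F_\Gamma>0$, every characteristic leaves the domain at $\Gamma$, and no boundary condition on $y$ is needed. By (17) and the trace inequality, the other terms are bounded operators on the weighted Sobolev spaces of positive order. The system is therefore solvable for all $u$ by Duhamel iteration.

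If we first smooth the coefficients, source and data in $\log r$, the solution has all derivatives in these spaces. The integrations by parts are then valid, and the terms at infinity vanish along a sequence of radii. Removing the smoothing and letting $l\to\infty$ gives a weak limit that solves the problem and satisfies (31). For (32), the condition $\mathcal X(\Phi)<\infty$ already supplies enough derivatives to justify the calculation. This proves Lemma 2, and also its projected version. ∎

## VI. The global evolution

### A. Existence

Subtracting the reference equation from (11) gives

$$(\mathcal P+\mathcal W+\mathcal Q)\Phi=G,\qquad G=\mathcal G-\mathcal G_*+\mathcal H-\mathcal W\Psi_*-(\mathcal Q-\mathcal Q_*)\Psi_*.\tag{41}$$

Given $\bar\Phi$ with $\mathcal X(\bar\Phi)\le\varepsilon$, evaluate the coefficients and $G$ on $\Psi_*+\bar\Phi$, which is a state by (19). Let $\Phi$ solve the resulting linear problem with the prescribed initial value.

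By (20) and (22), the last two terms of $G$ have norm $\|\cdot\|_{n-1,+}\lesssim\varepsilon\Delta_n$. Here we use $\int r^{1/8}g\,dr/r\lesssim w_\Gamma$, which holds because $\frac5{36}>\frac18$. Case (H) of (23) now gives

$$\|G\|_{n-1,+}\lesssim\varepsilon\|\bar\Phi\|_{n+1}+\|d-d_*\|_{n+1}+\Theta_n.$$

In $\Theta_n$, the factor $|p|_{k-6}$ is square integrable in $u$ and its cofactor is bounded, so $\int\Theta_n^2\,du\lesssim\lambda^2$. Then (31) yields

$$\mathcal X(\Phi)\lesssim\lambda+\varepsilon\mathcal X(\bar\Phi).\tag{42}$$

For small $\varepsilon$, the map $\bar\Phi\mapsto\Phi$ therefore preserves the ball $\mathcal X\le\varepsilon$.

Next take two inputs, possibly with different data, and let $\Psi,\tilde\Psi$ be the outputs. Their difference satisfies

$$(\mathcal P+\mathcal W+\mathcal Q)\delta\Psi=\delta\mathcal G+\delta\mathcal H-(\delta\mathcal W+\delta\mathcal Q)\tilde\Psi.$$

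Let $w=w_0$ and $2\le n\le k-8$. By case (L) of (22), with (19) and (20),

$$\|(\delta\mathcal W+\delta\mathcal Q)\tilde\Psi\|_{n-1,+}\lesssim\big(\|\tilde y\|_{n+3}+|\tilde\Psi|_{n+2}\big)\Delta_n\lesssim\varepsilon\Delta_n,$$

where $\Delta_n$ refers to the inputs. Equations (23) and (32) then give, on every interval $[0,T]$,

$$\mathcal X_n(\delta\Phi)\lesssim\lambda_n(T)+\varepsilon\mathcal X_n(\delta\bar\Phi).\tag{43}$$

For fixed data, the map is thus a contraction in $\mathcal X_2[w_0]$. The ball is complete in this norm, by weak lower semicontinuity of $\mathcal X$. Hence there is a unique fixed point, and (42) gives $\mathcal X(\Phi)\lesssim\lambda$. By Sec. II B it solves the main equations.

Equation (19) bounds $k-6\ge14$ spatial derivatives of $\Psi$ and $\Lambda\Psi$. Since the data are smooth, the equation supplies each $u$-derivative locally at the cost of two spatial derivatives. The metric is therefore $C^3$, and the Bianchi argument of Sec. II A applies. This proves (a).

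### B. Decay and inertial coordinates

By (39), $\sup|\theta_\infty|$ is integrable in $u$. The first equation in (24) then keeps $\omega$ between positive constants. Since $\beta_\infty$ is bounded, the second shows that $u_B\to\infty$ on every generator.

We have $\delta J=\delta J_\Gamma+2\mathsf I_1\delta s$, and $\|\delta s\|_n\lesssim E_n(\delta\Psi)^{1/2}$ by (17). The Cauchy–Schwarz and Sobolev inequalities give $|\mathsf I_1\delta s|_0\lesssim(1+u)^{-3/4}\|\delta s\|_2[w_1]$. This proves the first part of (28). For the second, square (27) with $w=w_1$ and $n=k-8$, and integrate. This proves (b).

### C. Stability

For two solutions, (43) gives $\mathcal X_n(\delta\Psi)[w_0]\lesssim\lambda_n(T)$. Hence $\int_0^T(\Delta_n^2+\Theta_n^2)\,du\lesssim\lambda_n(T)^2$, and (27) proves (c).

The same argument applies if one of the two fields lies in the ball but satisfies (41) only up to a residual $\mathcal Z$. The residual is an additional source in (32), so

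$$\int_0^T\|\delta N\|^2_{H^{n-1}}\,du\lesssim\lambda_n(T)^2+\int_0^T\|\mathcal Z\|_n^2[w_0]\,du.\tag{44}$$

### D. Accuracy

The truncated problem is $P_l$ applied to (41), with $\Phi_l=P_l\Phi_l$ and $\Phi_l(0)=P_l\Phi(0)$. The projected version of Lemma 2 lets us repeat Sec. VI A. We obtain a global solution with $\mathcal X(\Phi_l)\lesssim\lambda$, uniformly in $l$. Its residual in (41) is

$$\mathcal Z=(1-P_l)\left[(\mathcal W+\mathcal Q)\Phi_l-G\right].$$

Take $w=w_0$. By (19), (22) and the Leibniz rule,

$$\|(\mathcal W+\mathcal Q)\Phi_l\|_{k-5}\lesssim\lambda\big(\ell_k+\|c-c_*\|_{k-5}\big)+\|\Phi_l\|_{k-3}.$$

This expression and $\|G\|_{k-5}$ are $O(\lambda)$ in $L^2(du)$. The operator $1-P_l$ gains a factor $l^{-1}$ for each angular derivative given up. Hence $\int\|\mathcal Z\|_2^2\,du\lesssim\lambda^2l^{2(7-k)}$. The initial error is $O(\lambda l^{2-k})$, so (44) with $n=2$ proves (d). ∎

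## VII. Radiation outside a black hole

**Reference solutions.** The Schwarzschild metric is a reference solution whenever $R\ge4m$. So is the Vaidya metric with any mass function $0\le m(u)\le R/4$.

For Kerr, use outgoing Kerr coordinates, in which the conformal metric is smooth up to $\mathcal I^+$ and depends smoothly on the mass $m$ and rotation parameter $a$. Take the null hypersurface ending on a cut of constant retarded time, and translate it along the stationary Killing field. Label the rays by their end points, so that $L_*=0$, and define $r$ by $\det h=\det q$. For $a=0$ this gives the Schwarzschild metric. Geodesics depend smoothly on parameters, so for small $a$ the construction is regular on $r\ge1$, and $J_*$ is smooth in $(1/r,x^A,m,a)$.

It follows from (9) that $y_*$ and its derivatives are $O(|a|(1+\log r))$. Hence (20) holds for $|a|\le a_0R$, with $a_0>0$ independent of $m\le R/4$. In particular, the theorem applies to a black hole of any spin $|a|\le m$ once $R/m$ is large enough.

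**Initial transients.** In practice the data on the first cone are not known, and a wrong choice produces a spurious signal [5,19]. By (28), any two choices covered by the theorem satisfy

$$\int_T^\infty\|\delta N\|^2_{H^{k-9}}\,du\lesssim\lambda^2(1+T)^{-3/2}.$$

**High power.** Take Schwarzschild data, except that $J_\Gamma=t^{2/3}\phi(u/t)Y$. Here $\phi$ is a bump function supported in $(0,1)$, and $Y$ is a trace-free tensor harmonic. Then $\lambda=O(t^{1/6})$, so the theorem applies for all small $t$, whereas $\sup|p|$ is of order $t^{-1/3}$.

The part $\nu_1$ of $\nu$ generated by $p$ obeys $r^2\nu_1'=(\sigma\cdot\nu_1)h$ (Appendix A). This equation conserves $|\nu_1|_h$ along each ray. The other contributions to (26) are $O(\varepsilon)$. The peak news therefore grows like $t^{-1/3}$, while the constants in (28)–(30) stay fixed. This example concerns the main equations; we do not claim that it satisfies the conservation conditions.

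**The need for decay.** Some decay of the perturbation is necessary in (b). Let $\vartheta$ be the polar angle. For any constant $A>0$, the fields $J=\beta=Q=0$, $U=-A\sin\vartheta\,\partial_\vartheta$ and $v=f$ solve the main equations. They describe a uniformly accelerated worldtube. On the generator $\vartheta=\pi$, (24) gives $\omega=e^{-Au}$. The total Bondi time there is $1/A$, which is finite however small $A$ is.

## Appendix A: Nonlinear terms

We prove Lemma 1. The time $u$, the weight, and the case (H) or (L) are fixed.

### 1. Rules of calculation

The Leibniz rule gives

$$\|\phi\psi\|_n\lesssim\|\phi\|_n|\psi|_n,\qquad \|\phi\psi\|_n\lesssim\|\phi\|_n|\psi|_{\lfloor n/2\rfloor}+|\phi|_{\lfloor n/2\rfloor}\|\psi\|_n.\tag{A1}$$

Put $\|\phi\|_{n,-}=\|\mathsf M\phi\|_n$. Since $\phi=(\Lambda+1)\mathsf M\phi$, we have $\|\phi\|_{n-1}\lesssim\|\phi\|_{n,-}\lesssim\|\phi\|_n$.

For $n\ge2$, both inequalities (A1) remain true with $\|\cdot\|_{n,-}$ in place of $\|\cdot\|_n$. Indeed, a derivative of $\mathsf M(\phi\psi)$ that contains $\Lambda$, or has order below $n$, is bounded by $\|\phi\psi\|_{n-1}$. For $n$ rotations, the only new terms are those in which all of them fall on one factor. These are bounded by means of

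$$\mathsf M(\psi\,\Omega^\alpha\phi)=\psi\,\Omega^\alpha\mathsf M\phi-\mathsf M(\Lambda\psi\;\Omega^\alpha\mathsf M\phi).$$

For $j=0,1,2$, say that a quantity $X$ built from $(\Psi,d)$ belongs to the class $\mathcal O(j)$ if

$$|X|_{k-6-j}+|X_*|_{k+2-j}\lesssim\varepsilon,\qquad \|\delta X\|_{n+1-j}\lesssim\Delta_n.\tag{A2}$$

It belongs to $\mathcal O_+(j)$ if both $X$ and $\Lambda X$ are in $\mathcal O(j)$. For $j\le1$, it belongs to $\mathcal O_-(j)$ if (A2) holds with $\|\delta X\|_{n+1-j,-}$.

A member of a class is *negligible* if $\Delta_n$ can be replaced by $\varepsilon\|\delta\Psi\|_{n+1}+\|\delta d\|_{n+1}$. Members that depend only on the data are negligible. We write $X\simeq Y$ if $X-Y$ is negligible in the stated class. The following rules hold, and the linear operations in them preserve negligibility.

1. $\mathcal O(j)\subset\mathcal O_-(j)\subset\mathcal O(j+1)$ and $\mathcal O(j)\subset\mathcal O_+(j+1)$. The derivative $\nabla$ raises $j$ by one in each family. Multiplication by $f$ or $1/r$ preserves each class.
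2. $\mathsf M$, $\mathsf I_1$ and $\mathsf T$ map $\mathcal O(j)$ to $\mathcal O_+(j)$. Also $\mathsf M$ and $\mathsf I_1=(r^{-1}+2\mathsf I_1)\mathsf M$ map $\mathcal O_-(j)$ to $\mathcal O(j)$.
3. Restriction to $\Gamma$ preserves $\mathcal O_+(j)$. If $X_\Gamma$ and $r^2X'$ are in $\mathcal O(j)$, so is $X_\infty=X_\Gamma+[\mathsf T(r^2X')]_\Gamma$.
4. The product of two members of a class is a negligible member of that class.

Rules 1–3 follow from the definitions, from (17), and from the boundedness of $\mathsf M,\mathsf I_1,\mathsf T$ in the supremum norms. For rule 4 in case (L), apply the first inequality (A1) to $\delta(XY)=Y\delta X+\tilde X\delta Y$. In case (H), write $\delta(XY)=Y_*\delta X+X_*\delta Y+\delta X\,\delta Y$, and apply the second inequality to the last term. This is allowed because $(k+1-j)/2\le k-6-j$.

Each further factor in a product contributes $O(\varepsilon)$. The rules therefore extend to convergent power series, such as those for $K$, $h^{-1}$ and $e^{2\beta}$.

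### 2. The hypersurface equations

By definition, $\Psi$ and $d-d_m$ are in $\mathcal O(0)$, and $s\in\mathcal O_-(0)$. Hence $J=J_\Gamma+2\mathsf I_1s\in\mathcal O(0)$. The condition $h^{AB}\sigma_{AB}=0$ gives

$$\sigma=s+\frac{(J\cdot s)_q}{2K}\,q\simeq s\quad\text{in }\mathcal O_-(0).$$

We now integrate (3) in order, using $\mathsf I_1$ for $\beta$ and $U$, and $\mathsf M$ for $r\zeta$ and $v$. The rules give

$$\begin{gathered}\beta\in\mathcal O(0),\qquad r\zeta\simeq-\nabla\cdot\Psi\ \text{ in }\mathcal O(1),\qquad \eta,\ r^2U'\in\mathcal O(1),\\ U\in\mathcal O_+(1),\qquad v-f\in\mathcal O_+(2).\end{gathered}\tag{A3}$$

Two cancellations give more. Put $\mu=\frac12\mathcal R-\operatorname{div}\eta-|\eta|^2$, a mass aspect of the kind used in [16]. From (3) and the variation formula $r^2\mathcal R'=2\operatorname{div}\operatorname{div}\sigma$, we find

$$\begin{gathered}r^2\eta'=\operatorname{div}\sigma+2r\zeta,\qquad r^2\mu'=-2\operatorname{div}(r\zeta)-4r\zeta\cdot\eta+2\sigma\cdot S(\eta),\\ \Lambda F-F=e^{2\beta}\mu-2v.\end{gathered}\tag{A4}$$

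The term $D\beta'$ has cancelled from $\eta'$, and the second derivatives of $\sigma$ have cancelled from $\mu'$. In particular, $\mu-1\in\mathcal O_+(2)$.

Write $\Pi\mathcal L_U\sigma=\nabla_Us+\mathcal Bs$. The map $\mathcal B$ is linear in $\nabla U$, with coefficients analytic in $J$, so $\mathcal B_\Gamma$ and $r^2\mathcal B'$ are in $\mathcal O(2)$. Separate the values at infinity:

$$U=L+\frac{U_1}r,\qquad \mathcal B=B+\frac{B_1}r,\qquad F=r\theta_\infty+F_1.$$

Here $U_1=-\mathsf T(r^2U')$, $B_1=-\mathsf T(r^2\mathcal B')$ and $F_1=v+\nabla\cdot U_1$. Also $\Lambda F_1-F_1=\Lambda F-F$, which is given by (A4). Therefore

$$L\in\mathcal O(1),\qquad B\in\mathcal O(2),\qquad U_1\in\mathcal O_+(1),\qquad B_1,\ F_1-f,\ \Lambda(F_1-f)\in\mathcal O_+(2).\tag{A5}$$

Finally, split $\nu=\nu_0+\nu_1$, where $\nu_0$ is computed with $\partial_uJ_\Gamma$ replaced by $\partial_uJ_{*\Gamma}$ in the boundary value (5). Equation (7) becomes

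$$\nu_0=\nu_{0\Gamma}+\mathsf I_1\left[(\sigma\cdot\nu_0)h+\tfrac12v\sigma+re^{2\beta}S(\zeta)\right].$$

Its Neumann series converges by rules 2 and 4, and shows that $\nu_0\in\mathcal O_+(2)$. On a surface, trace-free symmetric tensors obey

$$\mathrm{TF}\,D\operatorname{div}\sigma=\tfrac12D^AD_A\sigma-\tfrac12\mathcal R\sigma.\tag{A6}$$

For $h=q$, this operator equals $-\frac12(\mathsf A-2)$. Using (A3) and $s_\Gamma=y_\Gamma$, we obtain in $\mathcal O(2)$

$$\nu_{0\Gamma}\simeq-\tfrac12f_\Gamma y_\Gamma,\qquad r^2\nu_0'\simeq\tfrac12fs+\tfrac12(\mathsf A-2)\Psi.\tag{A7}$$

### 3. The evolution equation

Leaving out $\nu_1$ for the moment, the $\Pi$ part of (8) is

$$\partial_us+\left[\nabla_Ls+Bs-\tfrac12\theta_\infty(rs)'\right]+\frac Xr+Y=0,$$

where

$$X=\nabla_{U_1}s+B_1s-\tfrac12\Lambda(F_1s)+\tfrac12vs-(\sigma\cdot\nu_0)J,\qquad Y=\Pi\left[\nu_0-e^{2\beta}S(\eta)\right].$$

We apply $\mathsf K$ term by term. The sign $\doteq$ denotes equality up to negligible members of $\mathcal O_+(2)$ and images under $\mathsf I$ of negligible members of $\mathcal O(2)$. By (17), both kinds of term satisfy the bound on $\mathcal G$ in (23).

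The first term gives $\partial_uy$. The bracket has coefficients independent of $r$, and $\mathsf K[(rs)']=\Lambda y+y_\Gamma$. It therefore gives $\frac12\mathcal W\Psi-\frac12\theta_\infty y_\Gamma\doteq\frac12\mathcal W\Psi$.

Next, $\mathsf K(X/r)=X-\mathsf IX$. In $X$ we substitute $s=\Lambda\Psi+\Psi$, and in $\mathsf IX$ we integrate $\Lambda(F_1s)$ exactly. By (A3), (A5) and rule 4,

$$\begin{aligned}X&\doteq\nabla_{U_1}\Lambda\Psi-\tfrac12(F_1-f)\Lambda^2\Psi-\tfrac12\Lambda(fs)+\tfrac12fs,\\ \mathsf IX&\doteq\tfrac12\mathsf I(fs)-\tfrac12fs+\tfrac12f_\Gamma y_\Gamma.\end{aligned}$$

For the last term, $\mathsf KY=Y_\Gamma+\mathsf I(r^2Y')$. In $r^2[e^{2\beta}S(\eta)]'$, the terms other than $e^{2\beta}\,\mathrm{TF}\,D(r^2\eta')$ contain one of the products $r^2\beta'S(\eta)$, $\eta\,D\sigma$, $\sigma D\eta$, $\sigma\eta\eta$ or $\eta\,r^2\eta'$. All are negligible in $\mathcal O(2)$. Put $c_2=q^{-1}-e^{2\beta}h^{-1}\in\mathcal O(0)$. Then (A3), (A4) and (A6) give, in $\mathcal O(2)$,

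$$r^2\,\Pi[e^{2\beta}S(\eta)]'\simeq-\tfrac12c_2^{AB}\nabla_A\nabla_Bs-\tfrac12(\mathsf A-2)s+(\mathsf A-2)\Psi.$$

Here replacing $D$ by $\nabla$ produces terms containing $\nabla J\,\nabla\sigma$, $\sigma\nabla\nabla J$ or $\sigma\nabla J\,\nabla J$, which are negligible as well. A radial integration by parts gives

$$\mathsf I(c_2\cdot\nabla\nabla s)=c_2\cdot\nabla\nabla\Psi+\mathsf I\left[(c_2-\Lambda c_2)\cdot\nabla\nabla\Psi\right]\doteq c_2\cdot\nabla\nabla\Psi.$$

The value of $e^{2\beta}S(\eta)$ on $\Gamma$ depends only on the data. Using (A7) and $\mathsf I(s-\Psi)=\Psi$, we conclude that

$$\mathsf KY\doteq-\tfrac12f_\Gamma y_\Gamma+\tfrac12\mathsf I(fs)+\tfrac12(\mathsf A-2)\Psi+\tfrac12c_2\cdot\nabla\nabla\Psi.$$

Add the four contributions and multiply by two. The terms $\mathsf I(fs)$ cancel, and the linear part is

$$2\partial_uy-\Lambda(fs)+2fs+(\mathsf A-2)\Psi-2f_\Gamma y_\Gamma=\mathcal P\Psi.$$

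The remaining displayed terms are $\mathcal W\Psi+\mathcal Q\Psi$, with $c_0=f-F_1$ and $c_1=2U_1$. The discarded terms define $-\mathcal G$. The bounds (22) follow from (A2) and (A5).

It remains to restore $\nu_1$. It satisfies $r^2\nu_1'=(\sigma\cdot\nu_1)h$, with $\nu_{1\Gamma}=\frac12(\partial h/\partial J)_\Gamma\,p$. Its contribution to the right side of (11) is

$$\mathcal H=-p-2(2\mathsf I-1)\left[(\sigma\cdot\nu_1)J\right].$$

The Neumann series gives $\nu_1=\Xi p$, where $\Xi$ is built from $J$ and $s$ by products and $\mathsf I_1$, without any differentiation. By (A1) and (17),

$$|\Xi|_{k-6}+|\Xi_*|_k\lesssim1,\qquad \|\delta\Xi\|_n\lesssim\|\delta s\|_n+\|\delta d\|_n\lesssim E_n(\delta\Psi)^{1/2}+\|\delta d\|_n.\tag{A8}$$

The coefficient of $p$ in $(\sigma\cdot\nu_1)J$ obeys the same bounds, for the same reason. One more use of (A1) gives $\|\delta\mathcal H\|_n\lesssim\Theta_n$. ∎

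## Appendix B: Estimating the news

We prove (27) by treating the three parts of (26). Recall that $\|\cdot\|_n$ is comparable to $w_\Gamma^{1/2}\|\cdot\|_{H^n}$ on fields independent of $r$.

First, rule 3 and (A7) show that $e^{-2\beta_\infty}\nu_{0\infty}\in\mathcal O(2)$. It contributes at most a multiple of $\Delta_n$ to $\|\delta N\|_{n-1}$.

Second, the coefficient $e^{-2\beta_\infty}\Xi_\infty$ of $p$ is built from $s$ and $d$ without differentiation. It obeys (A8), so this part contributes at most a multiple of $\Theta_n$.

Third, put $\psi=1/\omega$. The condition that $\omega^2h_\infty$ have unit curvature is

$$\tfrac12\mathcal R_\infty\psi^2=1-\psi D^AD_A\psi+|D\psi|^2.$$

Differentiating it, and using $\operatorname{div}\mathrm{TF}\,DD\psi=\frac12D(D^AD_A\psi)+\frac12\mathcal R_\infty D\psi$, gives

$$\operatorname{div}\rho=-\tfrac14D\mathcal R_\infty,\qquad h_\infty^{AB}\rho_{AB}=0.\tag{B1}$$

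By (A6) and $\mathsf A\ge6$, every symmetric tensor $\chi$ on the round sphere obeys

$$\|\chi\|_{H^j}\lesssim\|\nabla\cdot\chi\|_{H^{j-1}}+\|\operatorname{tr}_q\chi\|_{H^j}\qquad(1\le j\le k).$$

Now $J_\infty=J_\Gamma+4(\mathsf T\Psi)_\Gamma$ belongs to $\mathcal O(0)$, so $h_\infty-q$ is $O(\varepsilon)$ in $C^{k-6}$. For $j\le k-8$, the inequality therefore remains true with the divergence and trace of $h_\infty$. Applied to (B1), it shows that $h_\infty$ determines $\rho$ and that $\|\rho\|_{H^{k-8}}\lesssim\varepsilon$. Applied to the difference of two copies of (B1), it gives

$$\|\delta\rho\|_{H^{n-1}}\lesssim\|\delta J_\infty\|_{H^{n+1}}\lesssim w_\Gamma^{-1/2}\Delta_n.$$

Adding the three contributions proves (27). ∎
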